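\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{{\sf P}}
\newcommand{\I}{{\sf I}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Dimension-free isoperimetry for spheres]{The dimension-free isoperimetric profile of high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isoperimetric problem in products of arbitrarily many copies of the sphere $\Sp^m$, for $m$ large. We prove that the infimum of the perimeter at volume $\Phi(-t)$, over all such products, equals the Gaussian value $\sqrt m\,\varphi(t)$ if and only if $t^2\ge 1+2/m$. Between volume $1/2$ and this threshold, the number of factors that an optimal set must use jumps from $1$ to $2$, from $2$ to $3$, and so on. We locate each of these transitions as $m\to\infty$.
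\end{abstract}

\maketitle

\section{Introduction}

Let $\Sp^m$ be the unit sphere of $\R^{m+1}$, $m\ge2$. On the Riemannian product $(\Sp^m)^n$ denote by $\mu$ the volume and by $\Per$ the perimeter, both divided by the total volume, and set
$$
\I_n(v):=\inf\{\Per(E):\ E\subset(\Sp^m)^n,\ \mu(E)=v\},\qquad \I_\infty(v):=\inf_{n\ge1}\I_n(v).
$$
The sequence $\I_n$ is nonincreasing, and $\I_1$ is realized by spherical caps. The function $\I_\infty$ gives the best isoperimetric inequality that holds for any number of factors. We always write
$$
v=\Phi(-t),\qquad \theta:=m(t^2-1),
$$
where $\Phi$ is the standard Gaussian distribution function, and we put $\varphi=\Phi'$. It is known that
\begin{equation}\label{eq:known}
\sqrt{m-1}\,\varphi(t)\le \I_\infty(v)\le\min\bigl\{\I_1(v),\sqrt m\,\varphi(t)\bigr\}.
\end{equation}
The lower bound is the theorem of Bakry and Ledoux \cite{bl}. The Gaussian upper bound comes from the central limit theorem, applied to the sum of the height functions of the factors.

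Dimension-free profiles of product spaces have been estimated up to constants in great generality \cite{bh,bm,bcr}. Exact values, outside the Gaussian case \cite{bo,st}, are scarce, and finding them is singled out in \cite[Section~1.2]{yu2} as the central open question of the subject. For products of spheres, see also \cite[Section~4]{ajs}. Barthe \cite{ba} proved that $\I_\infty(1/2)=\I_1(1/2)$. Recently Yu \cite[Corollary~1.8]{yu2} extended this identity to a neighbourhood of $1/2$ depending on $m$. At the other end, the results of \cite{yu1} give $\I_\infty(v)\sim\sqrt m\,\varphi(t)$ as $v\to0$.

This leaves three questions. For which volumes is the Gaussian bound in \eqref{eq:known} exact? For which volumes are caps optimal? Does anything else happen in between? We address them for all sufficiently large $m$. The first has an answer in closed form.

\begin{theorem}\label{thm:main}
There exists $m_0$ such that, for every $m\ge m_0$ and every $v=\Phi(-t)\in(0,1)$,
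\begin{equation}\label{eq:main}
\I_\infty(v)=\sqrt m\,\varphi(t)\qquad\Longleftrightarrow\qquad t^2\ge 1+\frac2m .
\end{equation}
In this range $\I_n(v)>\I_\infty(v)$ for every $n$.
\end{theorem}

The threshold in \eqref{eq:main}, namely $\theta=2$, carries no error term. It can be read off from the next expansion, because the errors there are small relative to each term separately. Set
$$
e_k(\theta):=\frac{\theta-2}{4k}+\frac{17}{24k^2}.
$$

\begin{theorem}\label{thm:exp}
There exist $\delta_m\to0$ such that, for all $m\ge m_0$, $n\ge1$ and $|t|\le2$,
$$
\min_{1\le k\le n}\bigl(e_k(\theta)-\delta_{m,k}\bigr)\le m^2\log\frac{\I_n(v)}{\sqrt m\,\varphi(t)}\le\min_{1\le k\le n}\bigl(e_k(\theta)+\delta_{m,k}\bigr),
$$
where $\delta_{m,k}:=\delta_m\,(|\theta-2|/k+1/k^2)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. The value $e_k$ corresponds to a set that depends symmetrically on $k$ factors, and $e_k=e_{k+1}$ at
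$$
\theta_k:=2-\frac{17}{6}\Bigl(\frac1k+\frac1{k+1}\Bigr),\qquad\text{so that}\quad \theta_1=-\tfrac94,\quad\theta_2=-\tfrac{13}{36},\quad\theta_3=\tfrac{25}{72},\ \dots
$$
In Section~\ref{sec:junta} we show that the remaining factors bring no gain at all.

\begin{theorem}\label{thm:junta}
Let $k\ge1$ and $\delta>0$. If $m$ is large enough in terms of $k$ and $\delta$, then
$$
\I_\infty(v)=\I_k(v)\quad\text{for }\theta\le\theta_k-\delta,\qquad\quad \I_\infty(v)<\I_k(v)\quad\text{for }\theta\ge\theta_k+\delta .
$$
\end{theorem}

Thus cylinders over caps are isoperimetric in all powers of $\Sp^m$ up to $t^2=1-\frac{9+o(1)}{4m}$, and no further. This range of volumes tends to $[\Phi(-1),\Phi(1)]\approx[0.159,0.841]$. Together with Theorem~\ref{thm:main}, this gives $\I_\infty$ explicitly outside two intervals of length $O(1/m)$. Within them every $k\ge2$ occurs, for $m$ large, as the least number of factors needed. In particular, the second inequality in \eqref{eq:known} is not an identity. Section~\ref{sec:var} treats manifolds with a lower Ricci bound and comments on small $m$.

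Here is the plan of the proof. We compute the perimeter of the level sets of an explicit family of quadratic polynomials, indexed by unit vectors $a\in\R^n$. Given a minimizer, we then choose $a$ by a topological argument. The second variation inequality shows that the normal of the minimizer is very close to the normal of these level sets, and the divergence theorem compares the two perimeters. Testing the second variation with the components of the normal is an idea used in Gauss space by McGonagle and Ross \cite{mr} and by Barchiesi, Brancolini and Julin \cite{bbj}. The main difficulty is that $n$ is unbounded, so that all errors have to be small compared with $m^{-2}\sum_ja_j^6$. Small volumes are handled separately, by a maximum principle.

\section{Notation and preliminary results}

Constants $C$ and the symbols $O(\cdot)$ and $o(\cdot)$ are uniform in $n$, in the vector $a$ introduced below, and in $|t|\le2$. The symbol $o(\cdot)$ refers to $m\to\infty$. Only a fixed number of moments and derivatives will be used, and $m$ is taken large enough for them to be finite.

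\subsection{Coordinates}
Put $\eps:=1/(m-1)$ and $\lambda:=1+\eps$. From now on the spheres have radius $\eps^{-1/2}$. Their product $M$ has Ricci curvature $1$, and the Gaussian bounds in \eqref{eq:known} become $\varphi(t)$ and $\sqrt\lambda\,\varphi(t)$. Let $\xi_j$ be the signed distance from the equator in the $j$-th factor, and
$$
x_j:=\eps^{-1/2}\sin(\sqrt\eps\,\xi_j),\qquad s_j:=(1-\eps x_j^2)^{1/2},\qquad y_j:=x_j/s_j .
$$
With $\partial_j=\partial/\partial\xi_j$ we have $\partial_jx_j=s_j$, $\partial_js_j=-\eps x_j$ and $\partial_jy_j=s_j^{-2}=1+\eps y_j^2$. The gradient on $M$ is denoted by $D$. On functions of $\xi$, the Laplacian is $\Delta=\sum_j(\partial_j^2-y_j\partial_j)$. Writing $\E$ for the integral against $\mu$, we have
$$
\sigma^2:=\E x_j^2=\frac1{1+2\eps},\qquad \Gamma_0:=\E s_j^2=\lambda\sigma^2,\qquad w:=\Var(x_j^2)=\frac{2m\sigma^4}{m+3},
$$
as well as $\Delta x_j=-\lambda x_j$ and $\Delta x_j^2=-2(1+2\eps)(x_j^2-\sigma^2)$.

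\subsection{Properties of isoperimetric regions}\label{sec:min}
For every $v$ there is a minimizer $E\subset M$. Its boundary is smooth, with constant mean curvature $h$, outside a closed set of codimension at least $7$ in $\partial E$ \cite{mo}. Replacing the slices of $E$ in one factor by caps of the same volume, centred at the north pole, does not increase the perimeter \cite{ros,mhh}. We do this in each factor. Thus we may, and always shall, assume that ${\bf 1}_E$ is a function of $\xi$ that is nondecreasing in each variable.

Let $\Sigma$ be the regular part of $\partial E$ with the polar sets $\{s_j=0\}$ removed. The inner unit normal is $\nu=\sum_j\nu_j\partial_j$, with $\nu_j\ge0$. We denote by $\nabla$ and $L$ the gradient and the Laplacian of $\Sigma$, by $\av{\cdot}$ the average over $\Sigma$, and by $\|\cdot\|_p$ the corresponding norms. For smooth $f$ we have $Lf=\Delta f-D^2f(\nu,\nu)+h\,\nu\cdot Df$. In particular
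\begin{equation}\label{eq:Lx}
L\xi_j=-y_j+h\nu_j,\qquad Lx_j=-\lambda x_j+\eps\nu_j^2x_j+h\nu_js_j .
\end{equation}
Let $V$ be the sum of ${\rm Ric}(\nu,\nu)$ and the squared norm of the second fundamental form. Along the $j$-th parallel sphere, $\Sigma$ has $m-1$ principal curvatures equal to $\eps y_j\nu_j$. Hence the first of the following identities holds:
\begin{equation}\label{eq:jac}
V=\sum_j\bigl(|\nabla\nu_j|^2+s_j^{-2}\nu_j^2\bigr),\qquad L\nu_j+V\nu_j=s_j^{-2}\nu_j .
\end{equation}
For the second, note that a rotation moving the $j$-th pole produces a Jacobi field $\nu_j\zeta$. Here $\zeta$ is a first spherical harmonic of the parallel sphere, with eigenvalue $s_j^{-2}$.

By symmetry, $\partial E$ meets the polar sets transversally at its regular points. So $\partial E\setminus\Sigma$ has codimension at least $\min\{m,7\}$ in $\partial E$. Consequently there are cut-off functions, compactly supported in $\Sigma$, that tend to $1$ and whose gradients tend to $0$ in $L^2$ \cite{sz,mri}. They justify all integrations by parts below. They also show that $V\in L^1$ and that the second variation inequality
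\begin{equation}\label{eq:stab}
\av{Vf^2}\le\av{|\nabla f|^2}\qquad\text{whenever }\av f=0
\end{equation}
holds for all \emph{admissible} $f$, that is, bounded locally Lipschitz functions with $\nabla f\in L^2$. By \eqref{eq:jac}, each $\nu_j$ is admissible.

Finally, let $\gamma$ be the geodesic leaving a point of $\Sigma$ with velocity $\nu$, and let $(\rho_-,\rho_+)\ni0$ be the interval on which it realizes the distance from $\partial E$. On this interval $\gamma(\rho)$ has coordinates $\xi+\rho\nu$, because reaching a pole produces a focal point. Nearest points on $\partial E$ are regular, so the Heintze--Karcher comparison gives, as in Gromov's argument \cite[Appendix~C]{gr},
\begin{equation}\label{eq:HK}
\int_Mf\,d\mu\le\Per(E)\Bigl\langle\int_{\rho_-}^{\rho_+}f(\gamma(\rho))\,e^{-h\rho-\rho^2/2}\,d\rho\Bigr\rangle\qquad\text{for }f\ge0 .
\end{equation}
Here $\gamma(\rho)\in E$ for $\rho>0$ and $\gamma(\rho)\notin E$ for $\rho<0$.

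\begin{lemma}\label{lem:basic}
Let $|t|\le2$, $p\ge2$, and let $f$ be admissible. Then $|h|\le C$ and:
\begin{itemize}
\item[(a)] $\|f-\av f\|_p\le C_p\|\nabla f\|_p$;
\item[(b)] $\|y_jf\|_2\le C(\|f\|_2+\|\nabla f\|_2)$ and $\|y_j\|_p\le C_p$;
\item[(c)] if $\av f=\kappa\av{\nu_j}$, then $\|f-\kappa\nu_j\|_2^2\le\av{|\nabla f|^2+(s_j^{-2}-V)f^2}$;
\item[(d)] $\|\nu_j-\av{\nu_j}\|_2\le C\sqrt\eps\,\av{\nu_j}$ and $\av{Vf^2}\le C(\|f\|_2^2+\|\nabla f\|_2^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying \eqref{eq:HK} to $E$ and to its complement gives $|h|\min\{v,1-v\}\le\Per(E)\le\I_1(v)\le C$. Since $V\ge1$, \eqref{eq:stab} gives (a) for $p=2$. The case $p>2$ follows as usual, by applying it to $|f-\av f|^{p/2}$.

For (b), let $\bar y$ be a symmetric truncation of $y_j$, so that $|\nabla\bar y|\le1+\eps\bar y^2$. Testing the first equation in \eqref{eq:Lx} with $\bar yf^2$ and using Fatou's lemma, we get
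$$
\|\bar yf\|_2^2\le\|f\|_2^2+\eps\|\bar yf\|_2^2+\|\bar yf\|_2\bigl(|h|\,\|f\|_2+2\|\nabla f\|_2\bigr).
$$
This gives the first bound, uniformly in the truncation. The second follows by induction, taking powers of $\bar y$ as $f$.

By \eqref{eq:jac}, $\nu_j$ is in the kernel of the quadratic form on the right of (c). So (c) follows from \eqref{eq:stab} applied to $f-\kappa\nu_j$. If $\nu_j\not\equiv0$, the choice $f=1$ gives $\|1-\nu_j/\av{\nu_j}\|_2^2\le\av{s_j^{-2}}-\av V\le C\eps$. In particular $\av V\le C$, and (d) follows from \eqref{eq:stab}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}\label{sec:proof}

We first construct competitors. We then show that they are nearly optimal when $|t|\le2$, and finally we treat $|t|>2$.

\subsection{Upper bound}\label{sec:upper}
Let $a\in\R^n$ be a unit vector with $a_j\ge0$, and let $|\beta|\le C\eps$. Set $S_l:=\sum_ja_j^{2l}$, so that $S_2^2\le S_3\le S_2$, and
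$$
T:=\sum_ja_j^2(x_j^2-\sigma^2),\qquad Y:=\sum_ja_j^3x_j,\qquad F:=\sum_ja_jx_j-\frac\beta2\,T,\qquad\Gamma:=|DF|^2 .
$$
We record that
\begin{gather}
F_j:=\partial_jF=a_js_j(1-\beta a_jx_j)\ge0,\qquad \partial_jF_j=-\eps a_jx_j-\beta a_j^2(1-2\eps x_j^2),\label{eq:Fj}\\
-\Delta F=\lambda F-\tfrac12(1+3\eps)\beta T,\label{eq:DeltaF}\\
\Gamma-\Gamma_0=-\eps T-2\beta Y+2\beta\eps\sum_ja_j^3x_j^3+\beta^2\sum_ja_j^4x_j^2s_j^2.\label{eq:Gamma}
\end{gather}
Denote by $[f]$ the density of the image of $f\mu$ under $F$. Since $\Gamma^{-1}\le2\sum_ja_j^2s_j^{-2}$ is bounded in $L^p(\mu)$, an integration by parts gives
\begin{equation}\label{eq:bracket}
[f](c)=-\int_{\{F>c\}}\dv\Bigl(\frac{f\,DF}{\Gamma}\Bigr)d\mu,\qquad\partial_c[f]=\Bigl[\dv\Bigl(\frac{f\,DF}{\Gamma}\Bigr)\Bigr].
\end{equation}
We write $\E_cf:=[f](c)/[1](c)$ for the conditional expectation given $F=c$, and we define $\Var_c$ and $\Cov_c$ accordingly.

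A \emph{sum of degree $q$} is a function $Z=\sum_ja_j^qg(x_j)$, where $g$ is a polynomial with bounded degree and coefficients and with the parity of $q$. It is \emph{centred} if $\E Z=0$. The \emph{Gaussian counterpart} of an expression is obtained by taking the $x_j$ to be independent standard Gaussian variables, taking $F=a\cdot x$, and recentring the centred sums. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:cond}
Let $|c|\le C$, and let $Z,Z',Z''$ be centred sums of degree at least $2$. Then $[1](c)=\varphi(c)+o(1)$, $\E_c\Gamma^{-p}\le C_p$, $\E_c|Z|^p\le C_pS_2^{p/2}$, and
$$
\E_cZ=O(S_2),\qquad\E_c(ZZ')-\E(ZZ')=O(S_3),\qquad\E_c(ZZ'Z'')=O(S_3).
$$
The first two displayed quantities differ from their Gaussian counterparts by $o(S_2)$ and $o(S_3)$, respectively.
\end{lemma}

For $\beta=0$, the fourth and sixth cumulants of $F/\sigma$ are $\kappa_4=-6S_2/(m+3)$ and $\kappa_6=(240+o(1))\eps^2S_3$. With $H_l$ the monic Hermite polynomials, consider the Cornish--Fisher polynomial
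$$
Q=q_1H_1+q_3H_3+q_5H_5:=H_1+\frac{\kappa_4}{24}H_3+\frac{\kappa_6}{720}H_5-\frac{\kappa_4^2}{384}(3H_5+6H_3+2H_1).
$$

\begin{lemma}\label{lem:edge}
Let $\beta=0$ and $\mu(F>c)=\Phi(-t)$, with $|t|\le2$. Then, up to errors $o(\eps^2S_3)$,
$$
c=\sigma Q(t),\qquad[1](c)=\frac{\varphi(t)}{\sigma Q'(t)},\qquad\int_{\{F>c\}}F\,d\mu=\sigma\int_t^\infty Q\varphi .
$$
\end{lemma}

For general $\beta$, define $c$ by $\mu(F>c)=\Phi(-t)$ and set $\mathcal P:=[\sqrt\Gamma](c)$. The coarea formula and the lower semicontinuity of the perimeter give
\begin{equation}\label{eq:upper}
\I_n(v)\le\Per(\{F>c\})\le\mathcal P .
\end{equation}
Let $\tau:=\eps+|t^2-1|$, and let $\Err$ stand for any quantity bounded by $(o(1)+C\tau)\eps^2S_3$.

\begin{proposition}\label{prop:trial}
Let $|t|\le2$, $\beta_t:=\eps t/(\sigma(1+3\eps))$ and $\beta=\beta_t+O(\eps^2)$. Then
\begin{multline*}
\log\frac{\mathcal P}{\sqrt\lambda\,\varphi(t)}=\Bigl(\frac{(m+1)(\theta-2)}{4m(m+2)(m+3)}+\frac{(1+3\eps)w}{8\Gamma_0}(\beta-\beta_t)^2\Bigr)S_2\\
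+\eps^2\Bigl(\frac{11}6S_3-\frac98S_2^2\Bigr)+\Err .
\end{multline*}
\end{proposition}

\begin{proof}
\emph{Step 1: conditional moments.} A standard Gaussian vector conditioned on $a\cdot x=c$ has mean $ca$ and covariance $\delta_{ij}-a_ia_j$. For this vector, $T$ has mean $(c^2-1)S_2$. Moreover $T-2cY$ and $Y$ are uncorrelated, with variances $2(S_2-2S_3+S_2^2)$ and $S_3-S_2^2$.

At fixed volume we have $dc/d\beta=-\frac12\E_cT$. Hence Lemmas~\ref{lem:cond} and \ref{lem:edge} give, for all $|\beta|\le C\eps$,
\begin{gather}
c=\sigma t+O(\eps S_2),\qquad c=\sigma Q(t)+o(\tau),\label{eq:c}\\
\Var_cT=wS_2-2S_2^2+\eps^{-2}\Err,\qquad\Cov_c(T,Y)=2t(S_3-S_2^2)+o(S_3).\label{eq:cov}
\end{gather}

\emph{Step 2: the value at $\beta=0$.} Here $\Gamma=\Gamma_0-\eps T$, and $[\Gamma](c)=\lambda\int_{\{F>c\}}F\,d\mu$ by \eqref{eq:bracket}. We expand $\sqrt\Gamma$ to third order around $\E_c\Gamma=\Gamma_0+O(\eps S_2)$. By Lemma~\ref{lem:cond},
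$$
\log\mathcal P=\frac12\log\bigl([1](c)\,[\Gamma](c)\bigr)-\frac{\eps^2\Var_cT}{8\Gamma_0^2}+O(\eps^3S_3).
$$
By Lemma~\ref{lem:edge},
$$
\frac{[1](c)\,[\Gamma](c)}{\lambda\varphi(t)^2}=\frac{q_1+q_3H_2(t)+q_5H_4(t)}{q_1+3q_3H_2(t)+5q_5H_4(t)}+\Err .
$$
Now $H_2(t)=t^2-1$, $H_4(t)=-2+O(\tau)$, and $q_5=\eps^2(\frac13S_3-\frac9{32}S_2^2)+\Err$. Using \eqref{eq:cov} and $\eps^2w/\Gamma_0^2=2/(m(m+3))$, we obtain
\begin{equation}\label{eq:beta0}
\log\frac{\mathcal P|_{\beta=0}}{\sqrt\lambda\,\varphi(t)}=\frac{t^2-1-1/m}{4(m+3)}\,S_2+\eps^2\Bigl(\frac43S_3-\frac78S_2^2\Bigr)+\Err .
\end{equation}

\emph{Step 3: the dependence on $\beta$.} The mean curvature of the level sets of $F$ is
$$
\mathcal H:=-\dv\frac{DF}{\sqrt\Gamma}=\Gamma^{-1/2}\bigl(\lambda F-\tfrac12(1+3\eps)\beta T\bigr)+\Gamma^{-3/2}B,\qquad B:=\sum_jF_j^2\,\partial_jF_j .
$$
From \eqref{eq:bracket} and $\partial_\beta[f]=[\partial_\beta f]+\frac12\partial_c[fT]$ we get the first variation formula at fixed volume,
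$$
\frac{d\mathcal P}{d\beta}=-\frac12\,[1](c)\,\Cov_c(T,\mathcal H).
$$
By \eqref{eq:Fj} and \eqref{eq:Gamma}, $B=-\eps Y-\beta S_2$ and $\Gamma-\Gamma_0=-\eps T-2\beta Y$, up to $\eps^2$ times sums of degree at least $3$. On $\{F=c\}$ we expand $\mathcal H$ to second order in $(\Gamma-\Gamma_0,\beta T,B)$ and use \eqref{eq:c}:
$$
\mathcal H={\rm const}+\Bigl(\frac{(1+3\eps)(\beta_t-\beta)}{2\sqrt{\Gamma_0}}+O(\eps^2S_2)\Bigr)T+(\beta t-\eps)Y+\cdots .
$$
The omitted terms are of three kinds: $\eps^2$ times centred sums of degree at least $3$; $\eps^2$ times products of two centred sums of degree at least $2$; and a remainder with conditional $L^2$ norm $O(\eps^3S_2^{3/2})$. By Lemma~\ref{lem:cond}, each has conditional covariance $O(\eps^2S_3)$ with $T$. (If $Z$ has degree $3$, then $\E(TZ)=0$ by parity.)

Since $[1](c)/\mathcal P=\Gamma_0^{-1/2}+O(\eps S_2)$, we conclude from \eqref{eq:cov} that
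$$
\frac{d\log\mathcal P}{d\beta}=-(\beta_t-\beta)\Bigl(\frac{(1+3\eps)w}{4\Gamma_0}S_2-S_3+\frac12S_2^2\Bigr)+\eps^{-1}\Err .
$$
It remains to integrate from $0$ to $\beta$, add \eqref{eq:beta0}, and note that
\[
\frac{(1+3\eps)w\beta_t^2}{8\Gamma_0}=\frac{t^2}{4(m+2)(m+3)}.\qedhere
\]
\end{proof}

We also recover the upper bound $\I_\infty(v)\le\sqrt\lambda\,\varphi(t)$, for every $t$. Indeed, take $\beta=0$ and $a_j=n^{-1/2}$. Then $\mathcal P^2\le[1](c)[\Gamma](c)$, which tends to $\lambda\varphi(t)^2$ as $n\to\infty$ by the local central limit theorem.

\subsection{Lower bound: the case $|t|\le2$}\label{sec:lower}
Let $E$ be a minimizer as in \S\ref{sec:min}. We associate with it a function $F$ of the above form, starting with
\begin{equation}\label{eq:beta}
\beta:=\frac{\eps h}{(1+3\eps)\sqrt{\Gamma_0}} .
\end{equation}
Fix a smooth $\chi:[0,2]\to[\frac12,2]$ with $\chi(r)\le r^{-1/2}$, and with equality for $r\ge\frac12$. Set
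$$
\psi:=\chi(\Gamma),\qquad N:=\psi\,DF,\qquad N_j:=\psi F_j,\qquad\Omega:=\{\Gamma<\tfrac12\}.
$$
Then $N$ is smooth on $M$, $|N|\le1$, and $|N|=1$ outside $\Omega$.

For every $a$ we have $a_j/C\le\av{N_j}\le Ca_j$. Therefore $(a_j^2)_j\mapsto(\av{N_j}^2/\sum_i\av{N_i}^2)_j$ is a continuous map of the standard simplex that sends each face into itself. Such a map has degree one, so it is onto. We can thus \emph{choose} $a$ so that
\begin{equation}\label{eq:choice}
\av{N_j}=\kappa\av{\nu_j}\qquad\text{for all $j$ and some }\kappa\ge1/C .
\end{equation}
In particular $a_j=0$ if and only if $\nu_j\equiv0$, and $\|\nu_j\|_2\le Ca_j$ by Lemma~\ref{lem:basic}(d).

Put $\eta:=\eps\sqrt{S_2}$ and $\omega:=\eps\sqrt{S_3}$, so that $\eta^2\le\eps\omega$. We denote by $W$ any function of the form $CW_0^C$, where
$$
W_0:=1+\frac{|T|}{\sqrt{S_2}}+\sum_j\Bigl(a_j^2+\frac{a_j^4}{S_2}+\frac{a_j^6}{S_3}\Bigr)x_j^8 .
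$$
The identity $\av{Lx_j^2}=0$ gives $\av{x_j^2}=\sigma^2+O(a_j)$, whence $\av T=O(\sqrt{S_2})$. Lemma~\ref{lem:basic}(a),(b) then shows that $\|W\|_p\le C_p$. We also have $W_0(\gamma(\rho))\le C(1+|\rho|)^8W_0(\gamma(0))$. By \eqref{eq:Fj} and \eqref{eq:Gamma},
\begin{equation}\label{eq:point}
\begin{gathered}
|\Gamma-\Gamma_0|+|D\Gamma|+|\beta T|+|B|\le\eta W,\\
\partial_j\Gamma=-2\eps a_j^2x_js_j+O(\eps a_j^3),\qquad\partial_jB=O(\eps a_j^3).
\end{gathered}
\end{equation}
Applying Lemma~\ref{lem:basic}(d) to $(\Gamma-\Gamma_0)^2$, we see that $\Omega$ is negligible:
\begin{equation}\label{eq:Omega}
\av{{\bf 1}_\Omega}\le\av{V{\bf 1}_\Omega}\le C\eta^4\le C\eps^2\omega^2 .
\end{equation}

The first lemma identifies the normal of $E$.

\begin{lemma}\label{lem:normal}
The $\R^n$-valued function $d:=(\nu_j-N_j)_j$ satisfies $\|d\|_2+\|\nabla d\|_2\le C\eps\omega$.
\end{lemma}

\begin{proof}
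\emph{Step 1: $N$ almost solves \eqref{eq:jac}.} We have $(\Delta-s_j^{-2})F_j=\partial_j\Delta F$. So \eqref{eq:Fj}, \eqref{eq:DeltaF} and \eqref{eq:beta} give
\begin{multline*}
(L-s_j^{-2}+\lambda)F_j=\eps ha_jx_j\bigl(\Gamma_0^{-1/2}a_js_j-\nu_j\bigr)\\
+\eps a_js_j\nu_j^2(1-4\beta a_jx_j)-h\beta a_j^2\nu_j(1-2\eps x_j^2).
\end{multline*}
As $|x_j|\le\eps^{-1/2}$, replacing $\nu_j$ by $N_j$ on the right costs $O(\sqrt\eps\,|d_j|)$. Also $N_j=\Gamma_0^{-1/2}a_js_j+O(a_j\eta W+\eps a_j^2|x_j|)$. The right-hand side is therefore
$$
\eps(1-h^2)a_j^3+O\bigl(\sqrt\eps\,|d_j|+(\eps\eta a_j^2+\eps^2a_j^3)(1+x_j^2)W\bigr).
$$
By \eqref{eq:point} and $\nu_j\le Ca_j+|d_j|$, the term $\nabla\psi\cdot\nabla F_j=\partial_jF_j\,(\partial_j\psi-\nu_j\,\nu\cdot D\psi)$ obeys the same error bound. Taking the Euclidean norm in $j$, we obtain
\begin{equation}\label{eq:res}
(L-s_j^{-2})N_j=\Bigl(\frac{L\psi}\psi-\lambda\Bigr)N_j+\frac{\eps(1-h^2)}{\sqrt{\Gamma_0}}\,a_j^3+R_j,\qquad|R|\le C\sqrt\eps\,|d|+\eps\omega W .
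\end{equation}
Moreover $|L(F_j^2)|\le C\eps a_j^2(1+x_j^2)$, so that $|L\psi|\le C\eps(1+\sum_ja_j^2x_j^2)\le C$. By Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:Lpsi}
\av{|L\psi|\,|d|^2}\le C\eps\bigl(\|d\|_2^2+\|\nabla d\|_2^2\bigr).
\end{equation}

\emph{Step 2: use of stability.} Let $\mathcal D(g):=\sum_j\av{|\nabla g_j|^2+s_j^{-2}g_j^2}$, so that $\mathcal D(\nu)=\av V$. Thanks to \eqref{eq:choice}, Lemma~\ref{lem:basic}(c) applies to every $N_j$ with the same $\kappa$. Summing over $j$, we get
$$
\|N-\kappa\nu\|_2^2\le\mathcal D(N)-\av{V|N|^2}\le\mathcal D(N)-\mathcal D(\nu)+\av{V{\bf 1}_\Omega}.
$$
Expanding $\mathcal D(N+d)$ and using \eqref{eq:Omega}, this becomes
$$
\|N-\kappa\nu\|_2^2+\mathcal D(d)\le2\sum_j\av{d_j(L-s_j^{-2})N_j}+C\eps^2\omega^2 .
$$
Outside $\Omega$ both $N$ and $\nu$ are unit vectors, so $|d|\le2|N-\kappa\nu|$ and $2d\cdot N=-|d|^2$ there. Hence \eqref{eq:res} and \eqref{eq:Lpsi} yield
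\begin{equation}\label{eq:absorb}
\tfrac54\|d\|_2^2+\|\nabla d\|_2^2\le(1+C\sqrt\eps)\|d\|_2^2+C\bigl(\eps\|\nabla d\|_2^2+\omega|\av d|+\eps\omega\|d\|_2+\eps^2\omega^2\bigr).
\end{equation}
By \eqref{eq:choice}, $\av d$ is parallel to $\av N$. Also $\|N-\av N\|_2\le\|\nabla N\|_2\le C\eps$. Therefore
$$
|\av d|\le C\bigl|\av{d\cdot N}-\av{d\cdot(N-\av N)}\bigr|\le C\bigl(\|d\|_2^2+\eps\|d\|_2+\eps^2\omega^2\bigr).
$$
Inserting this in \eqref{eq:absorb} proves the lemma.
\end{proof}

The second lemma turns this into a comparison of perimeters.

\begin{lemma}\label{lem:comp}
Let $c$ be defined by $\mu(F>c)=v$. Then $c=\av F+O(\eps\omega)$, $h=t+O(\eps)$, $\beta=\beta_t+O(\eps^2)$, and
$$
\Per(E)\ge\mathcal P-C\eps^3S_3 .
$$
\end{lemma}

\begin{proof}
Outside $\Omega$ we have $|\nabla F|\le C|d|$ and $\nu\cdot DF=\sqrt\Gamma(1-|d|^2/2)$. The first fact gives $\|F-\av F\|_2\le C\eps\omega$. The second, combined with $\av{LF}=0$, \eqref{eq:DeltaF} and $\sum_j\av{\nu_j^2|\partial_jF_j|}\le C\eta$, gives
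\begin{equation}\label{eq:meanF}
\lambda\av F=h\sqrt{\Gamma_0}+O(\eta).
\end{equation}

\emph{Step 1: $E$ is close to a superlevel set.} Let $c'=\av F+O(\eps\omega)$ and $A:=E\triangle\{F>c'\}$. For a fixed exponent $l$, define on $\Sigma$
$$
\ell:=\int_{\rho_-}^{\rho_+}{\bf 1}_A(\gamma(\rho))\,(1+|\rho|)^l\,e^{-h\rho-\rho^2/2}\,d\rho\le C .
$$
Since $\nu_j\ge0$ and $F_j\ge0$, the function $F\circ\gamma$ is nondecreasing. Hence
\begin{equation}\label{eq:mono}
|F(\gamma(\rho))-c'|\le|F(\gamma(0))-c'|\qquad\text{whenever }\gamma(\rho)\in A .
\end{equation}
Consider a point of $\Sigma\setminus\Omega$ where $|d|\le\frac12$ and $|F-c'|\le\frac14$. Since $|\partial_jF_j|\le C\sqrt\eps$, we have $(F\circ\gamma)'\ge\frac12$ for $|\rho|\le1$, and so $\ell\le C|F-c'|$ at this point. The remaining points have relative measure $O(\eps^2\omega^2)$. Thus $\|\ell\|_2\le C\eps\omega$, and $\mu(A)\le C\eps\omega$ by \eqref{eq:HK}.

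We apply this first with $c'=\av F$. The density of $F$ is bounded below on bounded sets, so $c=\av F+O(\eps\omega)$. Now \eqref{eq:c}, \eqref{eq:meanF} and \eqref{eq:beta} give the assertions on $h$ and $\beta$. From now on we take $c'=c$.

\emph{Step 2: the divergence of $N$ is almost constant on $A$.} We have
$$
-\dv N=\lambda\psi(F-c)+K,\qquad K:=\chi(\Gamma)\bigl(\lambda c-\tfrac12(1+3\eps)\beta T\bigr)-2\chi'(\Gamma)B .
$$
By \eqref{eq:point},
$$
\partial_jK=a_j^2x_js_j\Bigl(\eps\lambda c\,\Gamma_0^{-3/2}-(1+3\eps)\beta\,\Gamma_0^{-1/2}+O(\eps\eta W)\Bigr)+O(\eps a_j^3W).
$$
The first two terms in the bracket cancel up to $O(\eps\eta)$, by \eqref{eq:beta} and \eqref{eq:meanF}. Hence $|DK|\le\omega W$ on $M$, and $\|K-\av K\|_2\le C\omega$. Integrating $DK$ along $\gamma$ and using \eqref{eq:HK} and \eqref{eq:mono}, we find
$$
\int_A\bigl|\dv N+\av K\bigr|\,d\mu\le C\bigl\langle\ell\,\bigl(|F-c|+|K-\av K|+\omega W\bigr)\bigr\rangle\le C\eps\omega^2 .
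$$
Since $|N|\le1$ and the sets $E$ and $\{F>c\}$ have the same volume,
$$
\Per(E)\ge-\int_E\dv N\,d\mu\ge-\int_{\{F>c\}}\dv N\,d\mu-C\eps\omega^2=[\psi\Gamma](c)-C\eps^3S_3 .
$$
Finally $\psi\Gamma\ge\sqrt\Gamma-C(\Gamma-\Gamma_0)^4$, and $\E_c(\Gamma-\Gamma_0)^4\le C\eps^4S_2^2$ by Lemma~\ref{lem:cond}.
\end{proof}

We can now prove Theorem~\ref{thm:exp}. For $\alpha=(a_j^2)_j$ let
$$
f_\theta(\alpha):=\frac{\theta-2}4S_2+\frac{11}6S_3-\frac98S_2^2 .
$$
This equals $e_k(\theta)$ when $\alpha$ is uniform on $k$ indices. Note that $\tau S_3\le C\eps(|\theta-2|S_2+S_3)$. The upper bound thus follows from \eqref{eq:upper} and Proposition~\ref{prop:trial} with $\beta=\beta_t$. Likewise, Lemma~\ref{lem:comp} and Proposition~\ref{prop:trial} give, for the vector $a$ associated with $E$,
\begin{equation}\label{eq:lower}
m^2\log\frac{\I_n(v)}{\sqrt\lambda\,\varphi(t)}\ge f_\theta(\alpha)-\delta_m\bigl(|\theta-2|S_2+S_3\bigr),\qquad\delta_m\to0 .
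\end{equation}
We minimize the right-hand side over the simplex, by an argument in the spirit of Bollob\'as \cite{bol}. If we vary $\alpha_i$ and $\alpha_j$ keeping their sum fixed, then $S_2$ and $S_3$ are affine functions of $\alpha_i\alpha_j$. So the right-hand side is strictly concave in $\alpha_i\alpha_j$. At a minimum point this product must be extremal, that is, $\alpha_i\alpha_j=0$ or $\alpha_i=\alpha_j$. Hence minimum points are uniform on their support, and Theorem~\ref{thm:exp} follows.

This also proves Theorem~\ref{thm:main} for $|t|\le2$, once $\delta_m<1/4$. Indeed, if $\theta\ge2$ then $e_k-\delta_{m,k}>0$ for every $k$. If $\theta<2$ then $e_k+\delta_{m,k}<0$ for $k$ large.

\subsection{Lower bound: the case $|t|>2$}
Here we use a differential inequality for the profile, as in Bavard and Pansu \cite{bp}. The next lemma is an analogue, on $\Sigma$, of the completion of squares that gives the sharp logarithmic Sobolev inequality on spheres \cite{be,ey}.

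\begin{lemma}\label{lem:V}
If $m$ is large and $h\ge2$, then $\av V>\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:jac}, $\av V-\lambda=\sum_j\av{|\nabla\nu_j|^2+\eps(y_j^2-1)\nu_j^2}$. We fix $j$ and drop it from the notation. Set
$$
b:=\frac{\eps}{1+3\eps},\qquad u:=1-\nu^2=|\nabla\xi|^2,\qquad\Psi(\xi,\nu):=\eps(\nu^2-3b\nu^4)\,y+bh\nu^3 .
$$
By \eqref{eq:Lx},
$$
\dv_\Sigma(\Psi\nabla\xi)=u\Psi_\xi+\Psi_\nu\nabla\nu\cdot\nabla\xi+(h\nu-y)\Psi .
$$
Since $V\in L^1$, we have $\nu y,\nabla\nu\in L^2$. So $\Psi\in L^2$, and this divergence is integrable with mean zero. We use $|\nabla\nu|^2+\Psi_\nu\nabla\nu\cdot\nabla\xi\ge-u\Psi_\nu^2/4$ and collect the powers of $y$:
\begin{multline*}
|\nabla\nu|^2+\eps(y^2-1)\nu^2+\dv_\Sigma(\Psi\nabla\xi)\ge\nu^4\Bigl\{3\eps b\bigl(1+3\eps u(1-4b\nu^2)\bigr)y^2\\
+18\eps b^2hu\nu\,y+bh^2\bigl(1-\tfrac94bu\bigr)-\eps(1+3bu)\Bigr\}.
\end{multline*}
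The expression in braces is at least $bh^2(1-\frac94b-27\eps b^2)-\eps(1+3b)\ge\eps$. Hence $\av V-\lambda\ge\eps\sum_j\av{\nu_j^4}>0$.
\end{proof}

Let $G(v):=\sqrt\lambda\,\varphi(t)$, so that $G'=\sqrt\lambda\,t$ and $GG''=-\lambda$. Passing to complements, it suffices to prove that $\I_n>G$ on $(0,\Phi(-2)]$. The ratio $\I_n/G$ is continuous, and it is larger than $1$ at $\Phi(-2)$ by \S\ref{sec:lower}. It tends to $\infty$ as $v\to0$, because for fixed $n$ the profile is then of order $v^{1-1/(mn)}$.

If the claim fails, the ratio therefore attains a minimum $\vartheta\le1$ at some $v<\Phi(-2)$. By the lower bound in \eqref{eq:known}, $\vartheta\sqrt\lambda\ge1$. A minimizer $E$ of this volume minimizes $\Per-\vartheta\,G\circ\mu$ among all sets of nearby volume. The first variation gives $h=\vartheta\sqrt\lambda\,t\ge2$. The second variation gives
$$
\av{Vf^2}\le\av{|\nabla f|^2}+\vartheta^2\lambda\av f^2
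$$
for $f$ compactly supported in $\Sigma$. Letting $f$ run through the cut-off functions, we get $\av V\le\lambda$. This contradicts Lemma~\ref{lem:V}, and Theorem~\ref{thm:main} is proved.\hfill$\square$

\section{Proof of Theorem \ref{thm:junta}}\label{sec:junta}

We keep the notation of \S\ref{sec:lower}. The point is that a minimizer can have a small but nonzero dependence on some factor only near particular values of $\theta$.

\begin{lemma}\label{lem:weak}
Consider a sequence of minimizers with $m\to\infty$, $0\le t\le2$ and $n$ arbitrary. Assume that $S_2\to z>0$, and that there are indices $i,j$ with $a_i^2\to z$ and $0<a_j\to0$. Then $\theta\to2-2z$.
\end{lemma}

\begin{proof}
In this proof covariances are taken on $\Sigma$. By Lemma~\ref{lem:comp}, $h=1+O(\tau)$. Let $r_l:=\frac12x_l^2+ha_lx_l$ and $\bar r:=\sum_la_l^2r_l$. Then $N_l=a_l(1+\eps(\bar r-r_l))+O(\eps^2a_l)$ in $L^p$. By Lemma~\ref{lem:normal}, $\|d\|_2+\|\nabla d\|_2\le C\eps^2$.

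\emph{Step 1: moments on $\Sigma$.} Up to errors $O(\eps)$ in $L^2$, we have $Lx_l=ha_l-x_l$ and $\nabla x_l\cdot\nabla x_{l'}=\delta_{ll'}-a_la_{l'}$. We test the first identity with monomials. By induction on the degree, the moments of $x$ agree up to $O(\eps)$ with those of a Gaussian vector with mean $ha$ and covariance $\delta_{ll'}-a_la_{l'}$. In particular, up to $O(\tau)$,
\begin{equation}\label{eq:gcov}
a_l\Cov(x_l,r_{l'})=2a_l^2(\delta_{ll'}-a_{l'}^2),\qquad\Cov(x_l^2,r_{l'})=\delta_{ll'}(1+2a_l^2)-3a_l^2a_{l'}^2 .
\end{equation}
Next we test $L\xi_l=-y_l+h\nu_l$ with $y_l+h\av{\nu_l}$:
$$
\av{y_l^2}=1+(h^2-1)\av{\nu_l}^2+h\Cov(\nu_l,y_l)+\eps(1-a_l^2)\av{y_l^2}+O(\eps^2).
$$
In particular $\av{y_l^2}=1+O(\tau)$. Put $U:=y_j^2-y_i^2$ and $g:=r_i-r_j$. Since $y_l=x_l+O(\eps)$ in $L^p$, the last identity and \eqref{eq:gcov} give
\begin{equation}\label{eq:three}
\begin{aligned}
\av U&=-(h^2-1)z+\eps(3z-2z^2)+o(\tau),\\
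\eps\Cov(U,g)&=-\eps(2+2z-3z^2)+o(\tau),\\
\eps\Cov(U,\bar r-r_i)&=\eps(1+z-2z^2)+o(\tau).
\end{aligned}
\end{equation}

\emph{Step 2: a relation between the two factors.} As $a_i,a_j>0$, we may set $u_l:=\nu_l/\av{\nu_l}$ for $l=i,j$. We test equation \eqref{eq:jac} for $u_j$ with $u_i(1+\eps g)$, test the equation for $u_i$ with $u_j(1+\eps g)$, and subtract. The potential $V$ cancels, and an integration by parts leaves
$$
\av{u_jX}=0,\qquad X:=u_i(U-Lg+\eps Ug)-2\nabla u_i\cdot\nabla g .
$$
By \eqref{eq:Lx}, $Lr_l=1-x_l^2+O(\tau)$ in $L^2$, so $\|U-Lg\|_2\le C\tau$. Also $\|\nabla u_i\cdot\nabla g\|_2\le C\eps$. (In both estimates, the terms containing $d$ are bounded using $|x_l|\le\eps^{-1/2}$.) As $u_i$ is bounded, it follows that $\|X\|_2\le C\tau$.

Lemma~\ref{lem:basic}(d) gives $\|u_j-1\|_2\le C\sqrt\eps$, however small $a_j$ is. Hence $\av X=o(\tau)$. On the other hand,
$$
\av X=\av{u_i(U+Lg+\eps Ug)}=\av U+2\eps\Cov(U,\bar r-r_i)+\eps\Cov(U,g)+O(\eps\tau).
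$$
Inserting \eqref{eq:three} and dividing by $z$, we obtain
\begin{equation}\label{eq:h}
h^2-1=3\eps(1-z)+o(\tau).
\end{equation}

\emph{Step 3: from $h$ to $t$.} We average $\sum_la_lLx_l$, using \eqref{eq:Lx} and $a\cdot\nu=1-\frac12|\nu-a|^2$. This gives $\lambda\av{a\cdot x}=h+\eps z-\frac12\eps+o(\tau)$. Since $\av T=O(\tau)$, Lemma~\ref{lem:comp} yields
$$
c=h+\eps z-\tfrac32\eps+o(\tau).
$$
By \eqref{eq:c} and $H_3(1)=-2$, we also have $c=t-\eps+\frac12\eps z+o(\tau)$. Therefore $h^2=t^2+\eps(1-z)+o(\tau)$. Together with \eqref{eq:h}, this says that $\theta=2-2z+o(1+|\theta|)$.
\end{proof}

We turn to the theorem, assuming by symmetry that $t\ge0$. Observe that
\begin{equation}\label{eq:diff}
e_l(\theta)-e_{l+1}(\theta)=\frac{\theta-\theta_l}{4l(l+1)} .
\end{equation}
So the second assertion follows from Theorem~\ref{thm:exp} if $\theta\le2$, and from Theorem~\ref{thm:main} if $\theta\ge2$.

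Suppose that the first assertion fails along a sequence $m\to\infty$, with $\theta\le\theta_k-\delta$ and $\I_n(v)<\I_k(v)$ for some $n=n(m)>k$. A minimizer with $\nu_j\equiv0$ does not depend on the $j$-th factor. Hence, ordering the $a_j$ decreasingly, we have $a_{k+1}>0$. By \eqref{eq:lower} and Theorem~\ref{thm:exp},
\begin{equation}\label{eq:near}
f_\theta(\alpha)\le\min_{l\le k}e_l(\theta)+o(1+|\theta|).
\end{equation}
If $\theta\to-\infty$ along a subsequence, then \eqref{eq:near} forces $S_2\to1$. Thus $a_1\to1$ and $a_{k+1}\to0$, and Lemma~\ref{lem:weak} gives $\theta\to0$, which is absurd.

We may therefore assume that $\theta\to\bar\theta<\theta_k$, and that $\alpha$ converges coordinatewise to a sequence $\bar\alpha$ with $\sum_j\bar\alpha_j\le1$. The sums $S_2$ and $S_3$ pass to the limit, since $\alpha_j\le1/j$.

Any nonnegative sequence with sum at most $1$ can be truncated and then completed by many small entries to a probability vector. So the infimum of $f_{\bar\theta}$ over such sequences is $\inf_le_l(\bar\theta)<0$. By \eqref{eq:diff} and \eqref{eq:near}, it is attained at $\bar\alpha$. The concavity argument after \eqref{eq:lower} shows that the nonzero entries of $\bar\alpha$ are equal. Let $l$ be their number.

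Their sum is $1$. Otherwise we could add a small entry and decrease the others so as to keep $S_2$ fixed, and this would lower $S_3$. Hence $\bar\alpha$ is uniform on $l$ indices, and \eqref{eq:diff} gives $l\le k$ and $\bar\theta\le\theta_l$. Now Lemma~\ref{lem:weak} applies with $i=1$, $j=k+1$ and $z=1/l$. It gives $\bar\theta=2-2/l>\theta_l$, a contradiction.\hfill$\square$

\section{Variants}\label{sec:var}

\subsection{Manifolds with a lower Ricci bound}
We return to unit spheres. By the L\'evy--Gromov theorem \cite{gr}, a closed connected $m$-manifold with ${\rm Ric}\ge m-1$ has normalized profile at least $\I_1$. By \cite[Theorem~3.7]{ros}, replacing such a factor of a product by $\Sp^m$ does not increase the profile of the product. Hence Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $m\ge m_0$, and consider a product of any number of closed connected $m$-manifolds with ${\rm Ric}\ge m-1$. If $\mu(E)=\Phi(t)$ with $t^2\ge1+2/m$, then $\Per(E)\ge\sqrt m\,\varphi(t)$. If moreover $t>0$, the $r$-neighbourhoods of $E$ satisfy
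$$
\mu(E_r)\ge\Phi(t+\sqrt m\,r)\qquad\forall\,r>0 .
$$
\end{corollary}

The second inequality follows by integrating the first one along the sets $E_r$, whose volumes stay in the admissible range.

\subsection{Spheres of low dimension}
We have not computed $m_0$, and we do not know whether \eqref{eq:main} holds for every $m\ge2$. It fails for $m=1$. In that case $\pi\I_n$ is the relative profile of the unit cube. At $t^2=3$, the cylinder over a five-dimensional ball centred at a vertex has perimeter about $0.274$, while $\pi\varphi(\sqrt3)\approx0.280$. A different picture, with finitely many transitions, is proposed for the cube in \cite[Conjecture~1.11]{yu2}.

\section{Appendix: proof of Lemmas \ref{lem:cond} and \ref{lem:edge}}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
If $Z$ and $Z'$ are sums of degrees $q$ and $q'$, then $\Delta Z$ is a sum of degree $q$ and $DZ\cdot DZ'$ is a sum of degree $q+q'$. The mean $\E Z$ vanishes for $q$ odd and is $O(S_{q/2})$ for $q$ even. By independence, $Z-\E Z$ has $L^p(\mu)$ norm $O(\sqrt{S_q})$. Since $\sum_ja_j^{q+1}\le\sqrt{S_q}$, the same bound holds for the iterated derivatives of $Z$ along $DF$.

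Let $f$ be a product of centred sums of degrees $q_1,\dots,q_r$, possibly multiplied by a negative power of $\Gamma$. Iterating \eqref{eq:bracket} and using H\"older's inequality, we get
\begin{equation}\label{eq:crude}
|\partial_c^l[f]|\le C\prod_i\sqrt{S_{q_i}} .
\end{equation}
Couple each $x_j$ with a standard Gaussian variable through the increasing odd transport map. The two differ by $o(1)$ in $L^p$. Applying the same estimates to the differences, we see that $\partial_c^l[f]$ differs from its Gaussian counterpart by $o(\prod_i\sqrt{S_{q_i}})$. This proves the first three assertions.

Since $\Delta x^l=l(l-1)x^{l-2}-l(1+l\eps)x^l$, every centred sum $Z$ of degree $q$ equals $-\Delta\tilde Z$ for a sum $\tilde Z$ of degree $q$. Put $Z^+:=D\tilde Z\cdot DF$. This is a combination of sums of degrees $q+1$ and $q+2$. Its mean is $O(S_2)$ if $q\ge2$, and $O(S_3)$ if $q\ge4$. An integration by parts gives
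\begin{equation}\label{eq:ibp}
[Zf]=[D\tilde Z\cdot Df]-\partial_c[Z^+f].
\end{equation}
We use \eqref{eq:ibp} in three descending inductions on $q$, with all bounds understood to include derivatives in $c$. Each induction starts from \eqref{eq:crude}, since $\sqrt{S_q}\le S_3$ for $q\ge6$.

With $f=1$ we get $[Z]=O(S_3)$ for $q\ge4$, and $[Z]=O(S_2)$ for $q=2,3$.

Next take $f=Z'$. The sum $D\tilde Z\cdot DZ'$ has degree at least $4$ and mean $\E(ZZ')$, so it contributes $\E(ZZ')[1]+O(S_3)$. The mean of $Z^+$ contributes $O(S_2^2)$. The centred part of $Z^+$ contributes $O(S_3)$ by induction, because two centred sums of total degree at least $5$ have covariance $O(S_3)$. Thus $[ZZ']=\E(ZZ')[1]+O(S_3)$.

Finally take $f=Z'Z''$. We split $D\tilde Z\cdot DZ'$, $D\tilde Z\cdot DZ''$ and $Z^+$ into means and centred parts. The means contribute $O(S_2^2)$. The centred parts contribute $O(S_3)$, by the previous case and by induction.

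These reductions express $[Z]$ and $[ZZ']-\E(ZZ')[1]$ through a bounded number of terms $\partial_c^l[f]$, whose coefficients are products of means of sums. For each term, \eqref{eq:crude} already gives the asserted order. The same reductions apply in the Gaussian case, and comparing term by term proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
The characteristic function of $x_j/\sigma$ is a normalized Bessel function of order $(m-1)/2$, evaluated at $\sqrt{m+1}\,u$. It therefore equals $\prod_l(1-u^2/z_l^2)$, with $\sum_lz_l^{-2}=\frac12$ and $z_l^2\ge m/C$. Let $\omega=\eps\sqrt{S_3}$. For $|u|\le\omega^{-1/10}$ we have $a_j|u|\le\eps^{-1/10}$, and so
$$
\log\E e^{iuF/\sigma}=-\frac{u^2}2+\frac{\kappa_4u^4}{24}-\frac{\kappa_6u^6}{720}+O(\eps^3S_4u^8).
$$
Here $\kappa_4=O(\omega)$, $\kappa_6=O(\omega^2)$ and $\eps^3S_4\le\omega^{8/3}$. For larger $|u|$ we use $|\E e^{iuF/\sigma}|\le C|u|^{-40}$, which follows by iterating \eqref{eq:bracket}. By Fourier inversion, the density of $F/\sigma$ differs uniformly by $O(\omega^{8/3})$ from
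$$
\varphi_*:=\varphi\Bigl(1+\frac{\kappa_4}{24}H_4+\frac{\kappa_6}{720}H_6+\frac{\kappa_4^2}{1152}H_8\Bigr).
$$
Both functions have bounded moments. Hence the difference is $O(\omega^{5/2})=o(\eps^2S_3)$ also in $L^1((1+|u|)\,du)$. The polynomial $Q$ is the classical inverse of this expansion \cite[\S26.2]{as}:
$$
\varphi_*(Q(u))\,Q'(u)=\varphi(u)\bigl(1+O(\omega^3(1+|u|)^{12})\bigr)\qquad\text{for }|u|\le\omega^{-1/10}.
$$
The three formulas follow by a change of variables.
\end{proof}

\end{document}
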